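\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\lp}{\mathbb{LP}}
\newcommand{\g}{\mathfrak V}
\newcommand{\h}{\mathfrak W}
\newcommand{\vp}{\varphi}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
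\numberwithin{equation}{section}

\begin{document}

\title[The scheme of limit divisors]{The scheme of limit divisors of a degenerating linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a projective variety carrying a linear series degenerate over a discrete valuation ring to a geometrically reduced scheme $X$. We prove that the flat limit in $\Hilb_X$ of the projective space of divisors of the series is reduced and arithmetically Cohen--Macaulay, with the Hilbert function of a Veronese variety. No regularity of the total space is assumed. Over an algebraically closed residue field, the limit is the scheme-theoretic image of a linked projective space, and its degenerating family is covered by open subschemes of Mustafin varieties. Every Mustafin variety occurs. Esteves, Santos and Vital had found the set underlying the limit when the total space is regular. In their setting, and for nodal curves, we identify the family with an explicit Mustafin variety. We also describe the image in $\Hilb_X$ of the linked projective space of any exact linked net of linear series, whether or not it is a limit, and decide when the morphism to $\Hilb_X$ is an embedding.
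\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine, as a scheme, the limit of the family of divisors of a linear series when the variety carrying it degenerates to a reduced scheme $X$. We put no condition on the total space of the degeneration, on the dimension or the singularities of $X$, or on the characteristic.

Let $R$ be a discrete valuation ring and $\cX\to B:=\Spec R$ a flat projective morphism, with geometrically integral generic fiber $X_\eta$ and geometrically reduced special fiber $X$. A \emph{linear series} of rank $r$ on $X_\eta$ consists of a line bundle $L$ and a subspace $V\subseteq H^0(X_\eta,L)$ of dimension $r+1$. Its divisors form a projective space $\p(V)\subseteq\Hilb_{X_\eta}$. Let $\cY$ be the schematic closure of $\p(V)$ in $\Hilb_{\cX/B}$, and $Y\subseteq\Hilb_X$ the special fiber of $\cY$. We call $Y$ the \emph{scheme of limit divisors}. What is $Y$?

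If $X$ is geometrically irreducible, work by Altman and Kleiman \cite{AK} shows that $Y$ is a projective space. For reducible curves of compact type there are the limit linear series of Eisenbud and Harris \cite{EH} and of Osserman \cite{Oss}. They were related to limits of divisors by Esteves and Osserman \cite{EO}, in the symmetric product of a curve with two components and one node. Santana Rocha treated the Hilbert scheme of the same curves; see the introduction to \cite{ESV2}.

The general answer known so far is due to Esteves, Santos and Vital \cite{ESV1,ESV2}. Assuming that $\cX$ is regular, they attach to the degeneration a quiver representation $\g$, an \emph{exact linked net}. They prove that the scheme $\lp(\g)$ of its subrepresentations of dimension $1$, the \emph{linked projective space}, is a reduced local complete intersection, and that there is a morphism $\rho\colon\lp(\g)\to\Hilb_X$ with image $Y_{\rm red}$. More has since been learned about $\lp(\g)$. Esteves and de Le\'on \cite{EL} computed its Chow class. Then de Le\'on, Esteves and Vital \cite{DEV} showed that it is locally a Mustafin variety, that it has simple normal crossings, and that it has the Hilbert polynomial of the diagonal. But $\rho$ is not always an embedding, and these results leave open the structure of $Y$ itself, even whether it is reduced.

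Among the problems listed in the introduction to \cite{ESV2} are to remove the regularity of $\cX$ and to describe the image of $\rho$. We solve both. For every degeneration as above we prove the following in Theorem~\ref{main}.
\begin{enumerate}
\item $\cY$ is normal and $Y$ is geometrically reduced.
\item $Y$ is arithmetically Cohen--Macaulay in Grothendieck's projective embeddings of $\Hilb_X$, and has the same Hilbert function as the Veronese variety $\p(V)$.
\end{enumerate}
For the other statements, extend $R$ so that it is complete with algebraically closed residue field. This only extends the ground field of $Y$.
\begin{enumerate}
\item[(3)] $\cY$ is covered by open subschemes of Mustafin varieties.
\item[(4)] The degeneration gives rise to an exact linked net $\g$ and to a morphism $\rho\colon\lp(\g)\to\Hilb_X$, both defined by data on $X$. The scheme-theoretic image of $\rho$ is $Y$, and $R\rho_*\cO_{\lp(\g)}=\cO_Y$.
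\end{enumerate}
As far as we know, (1)--(3) and the second sentence of (4) are new even for regular smoothings of nodal curves.

There is often a global description. Each component $X_i$ of $X$ defines the lattice $\Lambda_i\subseteq V$ of sections with no pole along $X_i$. Let $t$ be a uniformizer of $R$. If $\cX$ is regular, then $\cY$ is the Mustafin variety of the $\Lambda_i$ and of the lattices $t^{c}\Lambda_i\cap\Lambda_j$, for $c\in\Z$ and $X_i\cap X_j\neq\emptyset$. If $X$ is a nodal curve and $\cX$ is arbitrary, the same holds with a congruence condition on $c$; see Theorem~\ref{global}. Theorem~\ref{embedding} gives a necessary and sufficient condition for $\rho$ to be an embedding.

The morphism $\rho$ is defined in \cite{ESV2} also for exact linked nets of linear series on $X$ that are not assumed to be limits. Theorem~\ref{abstract} shows that its image still has Property~(2) and satisfies $R\rho_*\cO=\cO$. Theorems~\ref{embedding} and \ref{global} apply as well.

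These results are sharp. If $X$ is not reduced, $Y$ need not be. Every Mustafin variety is $\cY$ for some degeneration of $\p^1$, so (3) determines exactly which singularities occur. But $\cY$ need not be a Mustafin variety globally. Finally, unlike $\lp(\g)$, the scheme $Y$ need not be Gorenstein, even if $\cX$ is regular.

Here is the idea of the proof. Grothendieck's embedding sends the divisor of $s\in V$ to the subspace $sU$, where $U=H^0(X_\eta,L^{-1}(m))$. As $X$ is reduced, evaluations at points may serve as coordinates. In a standard chart of the Grassmannian, $sU$ is then recorded by the lines spanned by the products $g_ps$, for a basis $(g_p)$ of $U$ that does not depend on $s$. The closure of a product of linear embeddings of $\p(V)$ is a Mustafin variety, and this gives (3). Mustafin varieties are controlled by the degeneration argument of Brion \cite{Brion} and Cartwright and Sturmfels \cite{CS}. To pass from (3) to (2) we degenerate $Y$ to a union of toric varieties and use a Frobenius splitting. That strategy is due to Eur, Fink and Larson \cite{EFL}, who used it to prove that the images of wonderful varieties in toric varieties of generalized permutohedra are arithmetically Cohen--Macaulay. We adapt it to reducible schemes lying in unions of toric varieties.

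Some questions from \cite{ESV2} are not addressed here. We do not construct a modification of $\Hilb_X$ in which all the $\lp(\g)$ embed, nor an Abel map for it. We say nothing about subrepresentations of higher dimension or about dual nets.

Section~\ref{nets} recalls linked nets and Mustafin varieties. Section~\ref{diagonal} treats subschemes with the Hilbert polynomial of the diagonal, and Section~\ref{grass} gives a criterion for a subscheme of a Grassmannian to be arithmetically Cohen--Macaulay. We apply the criterion to degenerations in Section~\ref{degenerations} and to arbitrary nets in Section~\ref{series}. Section~\ref{fibers} studies the fibers of $\rho$, and Section~\ref{examples} contains the examples.

\section{Linked nets and Mustafin varieties}\label{nets}

Unless otherwise stated, $k$ is an algebraically closed field and points are closed. Projective spaces and Grassmannians parameterize subspaces.

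Fix $n\geq0$ and call $0,\dots,n$ \emph{types}. For a set $J$ of types, let $J^c$ be its complement and $e_J\in\Z^{n+1}$ its characteristic vector. Put $e:=(1,\dots,1)$. The \emph{$\Z^n$-quiver} $Q$ has vertex set $\Z^{n+1}/\Z e$ and an arrow of type $i$ from each $u$ to $u+e_i$. A path is \emph{admissible} if it misses some type. For vertices $u,v$ put
\[
A(u,v):=\{i \mid v_i-u_i=\min\nolimits_j(v_j-u_j)\}.
\]
These are the types missed by the admissible paths from $u$ to $v$. The \emph{distance} from $u$ to $v$ is $\max(v-u)-\min(v-u)$.

Following \cite[\S2]{ESV2}, a \emph{linked net} is a representation of $Q$ in a $k$-linear Abelian category with three properties. The map along any path from $u$ to $v$ is a scalar multiple of the map $\vp^u_v$ along any admissible one. The map along a path with exactly one arrow of each type is zero. And the maps along two admissible paths with the same origin and no common type have kernels meeting in zero. The net is \emph{exact} if the kernel of $\vp^u_{u+e_J}$ is the image of $\vp^{u+e_J}_u$ for all $u$ and all proper nonempty $J$. A set $H$ of vertices \emph{generates} the net if for each $v$ there is $u\in H$ with $\vp^u_v$ surjective.

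Let $\g=(V_u)$ be an exact linked net of vector spaces of dimension $r+1$, generated by a finite set $H$. The linked projective space $\lp(\g)$ parameterizes the subrepresentations $\h=(ks_u)$ with all $s_u\neq0$. It has a morphism to each $\p(V_u)$. We write $\cO_u(1)$ for the pullback of $\cO(1)$.

\begin{theorem}[{\cite[Lem.~3.4, Thms.~3.6, 6.4, 8.2]{ESV2}}]\label{ESV}
The scheme $\lp(\g)$ is projective, reduced and of pure dimension $r$. The general point of each component is generated by one vertex of $H$. Each point $\h=(ks_u)$ has a unique minimal set of generators. This set lies in $H$ and is a \emph{polygon}: it can be ordered $v_1,\dots,v_c$ so that $v_{\alpha+1}=v_\alpha+e_{J_\alpha}$, with indices modulo $c$, for a partition $J_1,\dots,J_c$ of the set of types. Putting $\sigma_\alpha:=s_{v_\alpha}$, we have $\vp^{v_\alpha}_{v_\beta}(\sigma_\alpha)=0$ for $\alpha\neq\beta$.
\end{theorem}

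We keep the notation $v_\alpha$, $J_\alpha$, $\sigma_\alpha$ for the polygon of a point throughout.

\begin{Def}
We say $\g$ \emph{has supports} if there are vector spaces $F_0,\dots,F_n$ and inclusions $V_u\subseteq\bigoplus F_j$ such that each arrow of type $i$ is induced by maps $F_j\to F_j$ that are zero for $j=i$ and bijective for $j\neq i$. For $s\in V_u$ we write $s|_j$ for its component in $F_j$, and put $\supp(s):=\{j\mid s|_j\neq0\}$.
\end{Def}

All our nets will have supports, $F_j$ being the function field of a component of $X$. For such nets,
\begin{equation}\label{supp}
\supp\vp^u_v(s)=\supp(s)\cap A(u,v).
\end{equation}

\begin{Lem}\label{polygon}
Assume $\g$ has supports, and let $\h\in\lp(\g)$. Then $\supp(\sigma_\alpha)=J_\alpha$, and each $V_{v_\alpha}$ contains an element of full support.
\end{Lem}

\begin{proof}
If $c>1$ then $A(v_\alpha,v_{\alpha+1})=J_\alpha^c$, so $\supp(\sigma_\alpha)\subseteq J_\alpha$ by \eqref{supp}. Given a type $i$, put $u:=v_1-2e_i$. Then $A(v_\alpha,u)=\{i\}$ for all $\alpha$. As $s_u$ is the image of some $\sigma_\alpha$, up to a scalar, $i$ lies in some $\supp(\sigma_\alpha)$. This proves the first statement, and the second if $c=1$.

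If $c>1$, exactness gives $\sigma_\beta=\vp^{v_{\beta+1}}_{v_\beta}(x)$ for some $x$, whose support contains $J_\beta$. As $J_\beta\subseteq A(v_{\beta+1},v_\alpha)$, so does the support of the image of $x$ in $V_{v_\alpha}$. Now take a general linear combination over all $\beta$.
\end{proof}

Let $R$ be a discrete valuation ring with fraction field $K$, and $V$ a $K$-vector space of dimension $r+1$. Let $\Gamma$ be a nonempty collection of lattices in $V$ lying in finitely many homothety classes. The \emph{Mustafin variety} $\M(\Gamma)$ is the schematic closure of the diagonal $\p(V)$ in the product over $R$ of the $\p(\Lambda)$, with one factor for each class; see \cite{Fal,CHSW}. It is integral and flat over $R$. Repeating factors does not change it.

\section{Subschemes of diagonal type}\label{diagonal}

\begin{Def}
A closed subscheme $P$ of a finite product $\prod_{p\in S}\p(E_p)$ of projective spaces over $k$ is of \emph{diagonal type} and dimension $r$ if
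\[
\chi(P,\cO(d))=\binom{r+\sum d_p}{r}\quad\text{as polynomials in }d\in\Z^S.
\]
\end{Def}

By flatness, the special fiber of a Mustafin variety is of diagonal type. The next proposition is essentially in \cite{Brion} and \cite{CS}; compare \cite[\S2]{EFL}.

\begin{proposition}\label{CS}
Let $P\subseteq\prod_{p\in S}\p(E_p)$ be of diagonal type and dimension $r$.
\begin{enumerate}
\item $P$ is reduced and Cohen--Macaulay of pure dimension $r$. Also, $H^0(P,\cO)=k$ and $H^i(P,\cO)=0$ for $i>0$.
\item Let $\pi\colon P\to P'$ be the projection onto the image of $P$ in the product of some of the factors. Then $R\pi_*\cO_P=\cO_{P'}$, and $P'$ is of diagonal type.
\end{enumerate}
\end{proposition}

\begin{proof}
The leading term of the Hilbert polynomial shows that $\dim P=r$ and that all multidegrees of $P$ are $1$. In particular $\dim E_p>r$. Fix a complete flag in each $\p(E_p)$, and let $\p^b$ denote the product of the members of dimensions $b_p$. Let $Z$ be the reduced union of the $\p^b$ with $\sum b_p=r$. It is Cohen--Macaulay and of diagonal type, by \cite{Conca} and the proofs of \cite[Thm.~2.1, Cor.~2.6]{CS}.

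By Borel's fixed point theorem, the closure in the Hilbert scheme of the orbit of $P$ under the stabilizer of the flags contains a fixed point. The components of the corresponding subscheme are among the $\p^b$, and the multidegrees force it to contain $Z$. It equals $Z$ because the Hilbert polynomials agree. Thus $P$ degenerates to $Z$, and so $P$ is reduced and Cohen--Macaulay.

We claim that $H^i(\cI_{Z'}(d))=0$ for $i>0$ and $d\geq0$, for every nonempty reduced union $Z'$ of some $\p^b$. This is clear for a single $\p^b$. Otherwise write $Z'=Z_1\cup Z_2$, with $Z_1$ and $Z_2$ smaller such unions. Their scheme-theoretic intersection is another, as the ideals are generated by squarefree monomials. A monomial vanishing on $Z_1\cap Z_2$ vanishes on $Z_1$ or on $Z_2$, since there is a smallest $\p^b$ on which it is nonzero. Hence
\[
0\to\cI_{Z'}(d)\to\cI_{Z_1}(d)\oplus\cI_{Z_2}(d)\to\cI_{Z_1\cap Z_2}(d)\to0
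\]
is exact on global sections, and the claim follows by induction.

By semicontinuity, for $d\geq0$ the sheaf $\cO_P(d)$ has no higher cohomology and its sections extend to the ambient space. Taking $d=0$ finishes (1), since a connected Cohen--Macaulay scheme has pure dimension. Now take $d$ large on the factors kept by $\pi$ and zero on the others. The Leray spectral sequence and Serre vanishing give $R^i\pi_*\cO_P=0$ for $i>0$ and the surjectivity of $\cO_{P'}\to\pi_*\cO_P$. This proves (2).
\end{proof}

\begin{Cor}\label{DEV}
Let $\g$ be an exact finitely generated linked net of dimension $r+1$. Then $\lp(\g)$ satisfies Proposition~\ref{CS}(1). For each nonempty finite family of vertices $u(p)$, the image $P$ of $\pi\colon\lp(\g)\to\prod\p(V_{u(p)})$ is of diagonal type, and $R\pi_*\cO=\cO_P$.
\end{Cor}

\begin{proof}
The main theorem of \cite{DEV} states that $\lp(\g)$ is of diagonal type in $\prod_{w\in H}\p(V_w)$, where $H$ is the minimal generating set. Each $\cO_u(1)$ is isomorphic to some $\cO_w(1)$ with $w\in H$. So $\lp(\g)$ remains of diagonal type when the factors $\p(V_{u(p)})$ are added. Apply Proposition~\ref{CS}.
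\end{proof}

When $\lp(\g)$ is the special fiber of a Mustafin variety, as in Section~\ref{degenerations}, flatness replaces the use of \cite{DEV}.

\section{Subschemes of Grassmannians}\label{grass}

Let $\Omega$ be a finite set and $G:=\Gr(N,k^\Omega)$, with $N\geq1$. The torus $T:=(k^*)^\Omega$ acts on $G$. For $S\subseteq\Omega$ with $N$ elements, let $x_S$ be the Pl\"ucker coordinate. Give it as \emph{weight} the characteristic vector $1_S$. This grades the polynomial ring $k[x_S]$ by the lattice $\mathbb L$ of those $w\in\Z^\Omega$ whose coordinate sum is divisible by $N$.

We say $S$ is a \emph{basis for} $U\in G$ if $x_S(U)\neq0$, that is, if $U\to k^S$ is bijective. Such $U$ form an open subscheme $G_S$. For $U\in G_S$ and $p\in S$, the \emph{dual vector} $g_p\in U$ is the one equal to $1$ at $p$ and to $0$ on $S-p$. Sending $U$ to $([g_p])_{p\in S}$ is a $T$-equivariant closed embedding
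\[
G_S\hookrightarrow\A_S:=\prod_{p\in S}\{[z]\in\p(k^\Omega)\mid z_p\neq0\}\subseteq\p(k^\Omega)^S.
\]
We use the same notation over a ring.

\begin{Def}
A nonempty closed subscheme $Y\subseteq G$ is \emph{locally of diagonal type} and dimension $r$ if each nonempty $Y\cap G_S$ equals $P_S\cap\A_S$ for some $P_S\subseteq\p(k^\Omega)^S$ of diagonal type and dimension $r$. It is \emph{subtoric} if its homogeneous ideal contains an $\mathbb L$-graded ideal $\mathfrak a$ such that the weight spaces of $k[x_S]/\mathfrak a$ have dimension at most $1$.
\end{Def}

The following lemma is an instance of an argument of Hochster and Roberts \cite{HR}.

\begin{Lem}\label{frob}
Let $C$ be a reduced $\mathbb L$-graded quotient of $k[x_S]$ whose weight spaces $C_w$ have dimension at most $1$. Assume $C_{aw}\neq0$ implies $C_w\neq0$, for $w\in\mathbb L$ and $a\geq1$. Assume $Y':=\operatorname{Proj}C$ is Cohen--Macaulay of pure dimension $r$. Then, for each $\ell>0$,
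\begin{equation}\label{van}
H^1(\cI_{Y'}(\ell))=0,\quad H^i(\cO_{Y'}(\ell))=0\ \ (i>0),\quad H^i(\cO_{Y'}(-\ell))=0\ \ (i<r),
\end{equation}
where $\cI_{Y'}$ is the ideal sheaf in Pl\"ucker space.
\end{Lem}

\begin{proof}
Suppose $k$ has characteristic $p>0$. The hypotheses imply that the $p$-th power map $C_w\to C_{pw}$ is bijective for all $w\in\mathbb L$. Let $\theta\colon C\to C$ be the additive map that inverts it on each $C_{pw}$ and is zero on weights outside $p\mathbb L$. Then $\theta(1)=1$ and $\theta(f^pg)=f\theta(g)$, as one checks on weight vectors. So the Frobenius of $C$ splits. It therefore acts injectively on the local cohomology $H^i_{\mathfrak m}(C)$ at the irrelevant ideal, multiplying degrees by $p$. These modules vanish in degrees $\gg0$. For $i\leq r$ they vanish in degrees $\ll0$, since $Y'$ is Cohen--Macaulay of pure dimension $r$. Hence they vanish in all positive degrees and, for $i\leq r$, in all negative degrees. This gives \eqref{van}.

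In characteristic zero, define $C$ over a finitely generated subring $D\subseteq k$. After localizing $D$, we may assume the model is flat, with reduced geometric fibers whose $\operatorname{Proj}$ is Cohen--Macaulay of pure dimension $r$. By flatness, the dimensions of the weight spaces are the same in all fibers. So \eqref{van} holds at a closed point of $\Spec D$, and then for $Y'$ by semicontinuity.
\end{proof}

\begin{theorem}\label{criterion}
Let $Y\subseteq G$ be subtoric and locally of diagonal type and dimension $r$. Assume $H^0(Y,\cO)=k$ and $H^i(Y,\cO)=0$ for $i>0$. Then $Y$ is reduced, and its homogeneous coordinate ring is Cohen--Macaulay of dimension $r+1$, with Hilbert function $\chi(Y,\cO(\ell))$ for all $\ell\geq0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{CS}, every scheme locally of diagonal type is reduced and Cohen--Macaulay of pure dimension $r$.

The flat limit of $Y$ under a one-parameter subgroup of $T$ is again subtoric. It is also locally of diagonal type. Indeed, $G_S$ and $\A_S$ are $T$-stable, and flat limits commute with restriction to stable open subschemes. So we may replace each $P_S$ by its flat limit, which has the same Hilbert polynomial. Taking successive limits along a basis of one-parameter subgroups, we reach a $T$-stable subscheme $Y'$ with both properties.

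The homogeneous coordinate ring $C$ of $Y'$ is thus reduced and $\mathbb L$-graded, with weight spaces of dimension at most $1$. Suppose $C_{aw}\neq0$, where $w\in\mathbb L$ has coordinate sum $N\ell>0$. Then a monomial of weight $aw$ is nonzero at some $U\in Y'$. So $w/\ell$ is a convex combination of the $1_S$ for bases $S$ for $U$. By White's theorem \cite{White}, an integer point of $\ell$ times the base polytope of a matroid is a sum of $\ell$ of its vertices. Hence a monomial of weight $w$ is nonzero at $U$, and $C_w\neq0$.

By Lemma~\ref{frob}, $Y'$ satisfies \eqref{van}. By semicontinuity, so does $Y$. Together with the hypothesis on $H^i(Y,\cO)$, this says that the local cohomology of the coordinate ring of $Y$ vanishes in cohomological degrees at most $r$, and that its Hilbert function is $\chi(Y,\cO(\ell))$.
\end{proof}

\section{Degenerations}\label{degenerations}

Let $\cX\to B=\Spec R$, the series $(L,V)$, and the schemes $\cY$ and $Y$ be as in the Introduction. Let $t$ be a uniformizer of $R$ and $K$ its fraction field. Until Theorem~\ref{main}, assume $R$ is complete with algebraically closed residue field $k$. Let $X_0,\dots,X_n$ be the components of $X$.

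The scheme $\cX$ is integral. Since $X$ is reduced, the local ring of $\cX$ at the generic point of $X_i$ is a discrete valuation ring with uniformizer $t$. Let $\ord_i$ be its valuation. Fix a nonzero rational section of $L$, and use it to define $\ord_i$ on sections of $L$ and $L^{-1}$. Since $R$ is complete, $\Lambda_i:=\{s\in V\mid\ord_i s\geq0\}$ is a lattice. For $u\in\Z^{n+1}$ put
\[
M_u:=\bigcap_i t^{-u_i}\Lambda_i,\qquad V_u:=M_u/tM_u.
\]
Multiplication by $t$ identifies $M_{u+e}$ with $M_u$. So the inclusions $M_u\subseteq M_{u+e_i}$ define a representation $\g=(V_u)$ of $Q$.

\begin{proposition}\label{net}
$\g$ is an exact finitely generated linked net of dimension $r+1$ with supports. The $M_u$ lie in finitely many homothety classes, and $\lp(\g)$ is the special fiber of their Mustafin variety $\M$.
\end{proposition}

\begin{proof}
Sending $s$ to the residues of the $t^{u_i}s$ along the $X_i$ embeds $V_u$ in $\bigoplus k(X_i)$. An arrow of type $i$ kills the $i$-th component and preserves the others. So $\g$ is a linked net with supports. The kernel of $V_u\to V_{u+e_J}$ is the image of $tM_{u+e_J}=M_{u-e_{J^c}}$, so $\g$ is exact.

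Choose $b\geq0$ with $t^b\Lambda_i\subseteq\Lambda_j$ for all $i,j$. If $u_j>\min(u)+b$ then $M_{u-e_j}=M_u$. So the finite set $H$ of vertices at distance at most $b$ from $0$ generates $\g$ and represents all the homothety classes. Its preimage in $\Z^{n+1}$ is closed under coordinatewise maxima, which is to say that $H$ is its own hull in the sense of \cite[\S5]{ESV2}. For such an $H$, \cite[Thm.~9.2]{ESV2} states that the scheme of compatible lines in $\prod_{u\in H}\p(M_u)$ is flat over $B$, with generic fiber the diagonal and special fiber $\lp(\g)$. So this scheme is $\M$. (Compare \cite{Fal}.)
\end{proof}

Let $\iota\colon X_\eta\to\cX$ be the inclusion. Let $\cI_u\subseteq\iota_*L^{-1}$ be the quasi-coherent subsheaf of sections $g$ with $\ord_i g\geq u_i$ along each $X_i$. Since $X$ is reduced, a local section of $\iota_*\cO_{X_\eta}$ with all $\ord_i\geq0$ is a section of $\cO_\cX$. So each nonzero $s\in M_u$ embeds $\cI_u$ in $\cO_\cX$, and $\cI_u$ is coherent. It is invertible wherever $\cX$ is regular.

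Put $I_u:=\cI_u|_X$. It embeds in the sum of its generic stalks, because $\cI_{u+e}=t\cI_u$. Each $s\in V_u$ gives a map $I_u\to\cO_X$. Let $Z(s)\subseteq X$ be the subscheme defined by its image $\im(s)$. For $\h=(ks_u)\in\lp(\g)$ put
\[
Z(\h):=\bigcap_uZ(s_u).
\]
If $\cX$ is regular, these are the net and the subschemes of \cite{ESV2}. Each $\im(s_u)$ is contained in some $\im(\sigma_\alpha)$. So Lemma~\ref{polygon} and the reducedness of $X$ give
\begin{equation}\label{ideal}
\cI_{Z(\h)}=\im(\sigma_1)\oplus\cdots\oplus\im(\sigma_c).
\end{equation}

Fix a relatively very ample $\cO(1)$ on $\cX$. For $m\gg0$ put
\[
E:=H^0(\cX,\cO(m)),\qquad U:=H^0(X_\eta,L^{-1}(m)),\qquad N:=\dim U.
\]
Then $E/tE=H^0(X,\cO(m))$. The subschemes $Z$ with the Hilbert polynomial of our divisors have $\cI_Z(m)$ globally generated, and $Z\mapsto H^0(\cI_Z(m))$ embeds their Hilbert scheme in $\Gr(N,E)$. This is \emph{Grothendieck's embedding}. It sends $[s]\in\p(V)$ to $sU$.

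The smooth points of $X$ are dense and lift to sections of $\cX\to B$. So there is a finite set $\Omega$ of sections for which the evaluation map $E\to R^\Omega$ is injective modulo $t$. Thus $\cY\subseteq\Gr(N,R^\Omega)$. Trivializing $L$ at the generic points of these sections, we can evaluate the elements of $V$ and $U$, with $(gs)(q)=g(q)s(q)$. In particular $U\subseteq K^\Omega$.

\begin{proposition}\label{charts}
For each $S$ with $\cY\cap G_S\neq\emptyset$ there are vertices $u(p)$, for $p\in S$, and linear embeddings $\p(M_{u(p)})\subseteq\p(R^\Omega)$ such that
\[
\cY\cap G_S=\M_S\cap\A_S,\quad\text{where}\quad\M_S:=\M(M_{u(p)}\mid p\in S).
\]
Moreover, $Y$ is locally of diagonal type and subtoric.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{plucker}
x_S(sU)=x_S(U)\prod_{p\in S}s(p).
\end{equation}
Since $\p(V)$ is dense in $\cY$, the set $S$ is a basis for $U$. Let $g_p\in U$ be the dual vectors and put $u(p):=(\ord_i g_p)_i$. Multiplication by $g_p$ is injective on $V$, because $X_\eta$ is integral. An element of $E\otimes K$ lies in $R^\Omega$ if and only if it lies in $E$, if and only if all its $\ord_i$ are nonnegative. Hence $g_pV\cap R^\Omega=g_pM_{u(p)}$. So $g_p$ embeds $\p(M_{u(p)})$ in $\p(R^\Omega)$.

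Let $\p(V)^\circ$ be the open subscheme where $s(p)\neq0$ for all $p\in S$. It is the preimage of $G_S$ under $s\mapsto sU$. It is also the preimage of $\A_S$ under $s\mapsto([g_ps])_p$. The two maps agree on it, since $g_ps$ is a multiple of the dual vector of $sU$ at $p$. So $\cY\cap G_S$ and $\M_S\cap\A_S$ are both the schematic closure of $\p(V)^\circ$ in $\A_S$. Taking special fibers, $Y$ is locally of diagonal type.

Finally, consider the map $R[x_S]\to K[z_q\mid q\in\Omega]$ sending $x_S$ to $x_S(U)\prod_{p\in S}z_p$. Its kernel is $\mathbb L$-graded and vanishes on $\cY$, by \eqref{plucker}. Each weight space of its image is a finitely generated submodule of $K$, hence free of rank at most $1$. Reducing modulo $t$, we see that $Y$ is subtoric.
\end{proof}

\begin{proposition}\label{morphism}
The identity of $\p(V)$ extends to a morphism $\M\to\cY$. Its special fiber $\rho\colon\lp(\g)\to Y$ sends $\h$ to $Z(\h)$, and $R\rho_*\cO=\cO_Y$.
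\end{proposition}

\begin{proof}
Put $U_u:=H^0(\cI_u(m))$, the lattice of $g\in U$ with $\ord_i g\geq u_i$ for all $i$. Multiplication gives a map of sheaves on $\M$,
\[
\bigoplus_uU_u\otimes\cO_u(-1)\longrightarrow E\otimes\cO_\M,
\]
of rank $N$ on the generic fiber. At $\h\in\lp(\g)$ its image is $\sum_us_uU_u\subseteq E/tE$.

Lift the polygon of $\h$ to $v_1,\dots,v_{c+1}\in\Z^{n+1}$, with $v_{\alpha+1}=v_\alpha+e_{J_\alpha}$. Then $v_{c+1}=v_1+e$, so
\[
U_{v_1}\supseteq U_{v_2}\supseteq\cdots\supseteq U_{v_{c+1}}=tU_{v_1}.
\]
Since $\supp(\sigma_\alpha)=J_\alpha$, the kernel of $\sigma_\alpha\colon U_{v_\alpha}\to E/tE$ is $U_{v_{\alpha+1}}$. The images of these maps are supported on disjoint sets of components. So their sum is direct, of dimension $\dim U_{v_1}/tU_{v_1}=N$.

Thus our map of sheaves has constant rank $N$. As $\M$ is reduced, its image is a subbundle. This defines the morphism $\M\to\cY$. Being an extension of the identity, it does not depend on $m$. The ideal of $\rho(\h)$, twisted by $m$, is generated by $\sum_us_uU_u$. Taking $m$ so large that the $\cI_{v_\alpha}(m)$ are globally generated, we get $\rho(\h)=Z(\h)$ from \eqref{ideal}.

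Let $\pi\colon\M\to\M_S$ be the projection. On $\pi^{-1}(\A_S)$ it agrees with $\M\to\cY$, since it does so generically. Thus $\pi^{-1}(\A_S)$ is an open subscheme of the preimage of $\cY\cap G_S$. Both are proper over $\cY\cap G_S$, and $\M$ is irreducible, so they coincide. The special fiber of $\M_S$ is reduced, hence it is the image of $\lp(\g)$. So $R\rho_*\cO=\cO_Y$ over each $G_S$, by Corollary~\ref{DEV}.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be any discrete valuation ring, and $\cX\to\Spec R$ a flat projective morphism with geometrically integral generic fiber and geometrically reduced special fiber $X$. Let $(L,V)$ be a linear series of rank $r$ on the generic fiber.
\begin{enumerate}
\item $\cY$ is normal, and $Y$ is geometrically reduced of pure dimension $r$.
\item Under Grothendieck's embedding, for $m\gg0$, the homogeneous coordinate ring of $Y$ in Pl\"ucker space is Cohen--Macaulay, with Hilbert function $\ell\mapsto\binom{N\ell+r}{r}$.
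\end{enumerate}
If $R$ is complete with algebraically closed residue field, then also:
\begin{enumerate}
\item[(3)] $\cY$ is covered by open subschemes of Mustafin varieties of lattices in $V$.
\item[(4)] The assignment $\h\mapsto Z(\h)$ underlies a morphism $\rho\colon\lp(\g)\to\Hilb_X$ whose scheme-theoretic image is $Y$, and $R\rho_*\cO_{\lp(\g)}=\cO_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is a local extension of $R$ that is a complete discrete valuation ring, with uniformizer $t$ and algebraically closed residue field \cite[$0_{\rm III}$.10.3.1]{EGA}. Schematic closure commutes with flat base change, and (1) and (2) descend. So we may assume $R$ is of this kind.

Statements (3) and (4) follow from Propositions~\ref{charts} and \ref{morphism}. By (4) and Corollary~\ref{DEV}, we have $H^0(Y,\cO)=k$ and $H^i(Y,\cO)=0$ for $i>0$. So Theorem~\ref{criterion} applies to $Y$. The Pl\"ucker bundle restricts to $\cO(N)$ on $\p(V)$, so flatness gives $\chi(Y,\cO(\ell))=\binom{N\ell+r}{r}$. Finally, the fibers of $\cY\to B$ are reduced and Cohen--Macaulay, and the generic one is regular. So $\cY$ is Cohen--Macaulay and regular in codimension one, hence normal.
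\end{proof}

The residue field has to be extended in (4) even if $\cX$ is regular. For the conic $x^2+y^2=tz^2$ over $\mathbb R[[t]]$ the special fiber is irreducible, but $x+\sqrt{-1}\,y$ vanishes on a component of its complexification.

\section{Linked nets of linear series}\label{series}

In this section no degeneration is given. Let $X$ be a connected reduced projective scheme over $k$, with components $X_0,\dots,X_n$. Write $X_J$ for the reduced union of the $X_i$ with $i\in J$. Let $(Q,\mathfrak L,\g)$ be an \emph{exact linked net of linear series} of rank $r$ on $X$. This means the following. First, $\mathfrak L=(L_u)$ is an exact linked net of invertible sheaves in which each arrow vanishes generically on exactly one component. Second, $\g\subseteq H^0(X,\mathfrak L)$ is an exact subnet of dimension $r+1$, generated by a finite set $H$.

By \cite[Prop.~10.2]{ESV2} we may assume the arrows of type $i$ vanish on $X_i$. So $\g$ has supports. Put $I_u:=L_u^{-1}$ and define $Z(s)$ and $Z(\h)$ as before. Then \eqref{ideal} holds again. By \cite[Prop.~10.9]{ESV2}, the assignment $\h\mapsto Z(\h)$ is a morphism $\rho\colon\lp(\g)\to\Hilb_X$. We now let $Y$ denote its scheme-theoretic image, which is reduced.

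Let $I_u^J\subseteq I_u$ be the subsheaf of sections vanishing on $X_{J^c}$, and $\psi\colon I_v\to I_u$ the dual of $\vp^u_v$. Exactness of $\mathfrak L$ means that $\vp^u_{u+e_J}$ is locally multiplication by a generator of the ideal of $X_J$. The same is then true of its dual. Since $u-e_J=u+e_{J^c}$ as vertices, $\psi$ induces isomorphisms
\begin{equation}\label{IJ}
I_{u-e_J}|_{X_J}\cong I_u^J.
\end{equation}
It follows that $N:=\chi(I_u(m))$ does not depend on $u$.

Let $H'$ be the set of vertices at distance at most $n+1+\operatorname{diam}H$ from some vertex of $H$. Choose $m$ large enough for Grothendieck's embedding, and so that all the $I_u^J(m)$ and $I_u(m)|_{X_J}$ with $u\in H'$ are globally generated with no higher cohomology. Put $E:=H^0(\cO_X(m))$ and, for $u\in H'$,
\[
U_u:=H^0(I_u(m)),\qquad U_u^J:=H^0(I^J_u(m)),\qquad U_u|_J:=U_u/U_u^{J^c}.
\]
The following hold for vertices in $H'$ and proper nonempty $J$.
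\begin{enumerate}
\item[(a)] $\psi$ induces an isomorphism $U_{u-e_J}|_J\to U_u^J$.
\item[(b)] If $J=A(u,v)$, then $\psi$ induces an injection $U_v|_J\to U_u^J$.
\item[(c)] $\dim U_u^J<\dim U_u|_J$.
\end{enumerate}
Here (a) follows from \eqref{IJ}, and (b) from the analogue of \eqref{supp}. As for (c), the space $U_u|_J$ generates an invertible sheaf on $X_J$, whereas the elements of $U_u^J$ vanish on the nonempty set $X_J\cap X_{J^c}$.

Let $\Omega_i$ consist of more than $\dim E$ general points of $X_i$, and put $\Omega:=\bigcup\Omega_i$. For $S\subseteq\Omega$ put $S_J:=S\cap\bigcup_{i\in J}\Omega_i$. After trivializing fibers, evaluation embeds $E$ and each $U_u$ in $k^\Omega$, and $U_u|_{\{i\}}$ in $k^{\Omega_i}$. The maps $\vp^u_v$ and $\psi$ act on values by diagonal matrices, whose entries over $\Omega_i$ are nonzero exactly when $i\in A(u,v)$. Since the points are general:
\begin{enumerate}
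\item[(d)] Whether $S$ is a basis for $U_u$ depends only on $u$ and on the numbers $\#(S\cap\Omega_i)$.
\end{enumerate}
We view $Y$ in $G=\Gr(N,k^\Omega)$. By \eqref{ideal}, we have $\rho(\h)=\bigoplus_\alpha\sigma_\alpha U_{v_\alpha}$.

\begin{Lem}\label{basis}
If $\rho(\h)\in G_S$, then $\sigma_\alpha(p)\neq0$ for all $p\in S_{J_\alpha}$, and $S$ is a basis for each $U_{v_\alpha}$.
\end{Lem}

\begin{proof}
The isomorphism $\rho(\h)\to k^S$ is the direct sum of the maps $U_{v_\alpha}|_{J_\alpha}\to k^{S_{J_\alpha}}$ given by $g\mapsto\sigma_\alpha g$. So $\sigma_\alpha$ has no zero on $S_{J_\alpha}$, and evaluation identifies $U_{v_\alpha}|_{J_\alpha}$ with $k^{S_{J_\alpha}}$.

Let $g\in U_{v_1}$ vanish on $S$. Suppose $g$ vanishes on the components indexed by $J_1\cup\dots\cup J_{\beta-1}$. By (a), $g=\psi(g')$ for some $g'\in U_{v_\beta}$. Then $g'$ vanishes on $S_{J_\beta}$, hence on $X_{J_\beta}$, and so does $g$. By induction $g=0$. Thus $S$ is a basis for $U_{v_1}$, and by cyclic symmetry for each $U_{v_\alpha}$.
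\end{proof}

\begin{Lem}\label{full}
Let $S$ be a basis for $U_v$, where $v\in H$, and let $p\in S$. Then there is $u\in H'$ such that $S$ is a basis for $U_u$ and the dual vector $g_p\in U_u$ has full support.
\end{Lem}

\begin{proof}
Let $S$ be a basis for some $U_u$, with dual vectors $g_q$. Put $J:=\supp(g_p)$.

\smallskip
{\bf Step 1.} Evaluation identifies $U_u^J$ with $k^{S_J}$.

For $q'\notin S$, we have $g_p(q')\neq0$ if and only if $S-p+q'$ is a basis for $U_u$. By (d), it follows that $g_p$ vanishes at no point of $\Omega_j-S$ if $j\in J$. It follows also that $J$ does not change when we replace $S$ by another set containing $p$ and having as many points on each component.

Let $q\in S_J-p$, say $q\in\Omega_j$. Pick $q'\in\Omega_j-S$. The dual vector at $p$ for the basis $S-q+q'$ has the form $g_p-\lambda g_q$. It vanishes at $q'$, so $\lambda\neq0$. It has support $J$, so $g_q\in U_u^J$. Thus the injection $U_u^J\to k^{S_J}$ is surjective.

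\smallskip
{\bf Step 2.} If $J$ is proper and $u':=u-e_J$, then $S$ is a basis for $U_{u'}$, and the dual vector $g'_p\in U_{u'}$ has support strictly containing $J$.

By Step 1, evaluation also identifies $U_u|_{J^c}$ with $k^{S_{J^c}}$. By (a), it then identifies $U_{u'}|_J$ with $k^{S_J}$, and $U_{u'}^{J^c}$ with $k^{S_{J^c}}$. So $S$ is a basis for $U_{u'}$. The vector $\psi(g'_p)$ is a nonzero multiple of $g_p$, whence $\supp(g'_p)\supseteq J$. If equality held, Step 1 would give $\dim U_{u'}^J=\#S_J=\dim U_{u'}|_J$, contradicting (c).

\smallskip
Starting from $u=v$, we reach full support after at most $n$ applications of Step 2.
\end{proof}

\begin{proposition}\label{abscharts}
$Y$ is locally of diagonal type, and $R\rho_*\cO=\cO_Y$.
\end{proposition}

\begin{proof}
Suppose $Y\cap G_S\neq\emptyset$. By Lemmas~\ref{basis} and \ref{full}, for each $p\in S$ there are a vertex $u(p)$ and $g_p\in U_{u(p)}$ of full support, vanishing on $S-p$ but not at $p$. Multiplication by $g_p$ embeds $\p(V_{u(p)})$ in $\p(k^\Omega)$. Define $\pi\colon\lp(\g)\to\p(k^\Omega)^S$ by $\pi(\h)=([g_ps_{u(p)}])_p$.

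Each $g_ps_{u(p)}$ lies in $\rho(\h)$. So, if $\pi(\h)\in\A_S$, then $\rho(\h)\in G_S$ and $\rho(\h)=\pi(\h)$.

Conversely, let $\rho(\h)\in G_S$. Take $p\in S\cap\Omega_i$, with $i\in J_\alpha$. The image $\psi(g_p)\in U_{v_\alpha}$ is nonzero, since $g_p$ has full support, and it vanishes on $S-p$. By Lemma~\ref{basis} it cannot vanish at $p$. Hence $i\in A(v_\alpha,u(p))$. As $\sigma_\alpha(p)\neq0$, the section $\vp^{v_\alpha}_{u(p)}(\sigma_\alpha)$ is nonzero at $p$, and so is $s_{u(p)}$. Thus $\pi(\h)\in\A_S$.

We have shown that $\rho^{-1}(G_S)=\pi^{-1}(\A_S)$, and that $\rho$ and $\pi$ agree on this reduced scheme. Now apply Corollary~\ref{DEV}.
\end{proof}

\begin{proposition}\label{abstoric}
$Y$ is subtoric.
\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the ideal spanned by the weight vectors of $k[x_S]$ that vanish at $U_v$ for all $v\in H$. The general point of each component of $\lp(\g)$ is sent by $\rho$ to some $sU_v$, with $v\in H$ and $s\in V_v$. By the formula \eqref{plucker}, $\mathfrak a$ vanishes there, hence on $Y$.

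Fix a weight $w$, with coordinate sum $N\ell$. Let $\varepsilon_u$ be evaluation at $U_u$, a functional on polynomials of weight $w$ defined up to a nonzero scalar. It is enough to show that $\varepsilon_u$ and $\varepsilon_v$ are proportional whenever both are nonzero, $v\in H$, and the distance from $u$ to $v$ is at most $\operatorname{diam}H$. We use induction on the distance.

Suppose $u\neq v$. Put $J:=A(u,v)$ and $b:=\dim U_u^J$. Each basis $S$ for $U_u$ has $\#S_J\geq b$. Each basis $S$ for $U_v$ has $\#S_J\leq\dim U_v|_J\leq b$, by (b). Since both functionals are nonzero, the coordinates of $w$ over $\bigcup_{i\in J}\Omega_i$ sum to $\ell b$.

Put $u':=u-e_J$. By (a), each basis $S$ for $U_{u'}$ has $\#S_J\leq b$. So a monomial of weight $w$ that is nonzero at $U_u$ or at $U_{u'}$ involves only $x_S$ with $\#S_J=b$. These minors are block triangular. Hence $U_u$ and $U_{u'}$ have the same such minors as
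\[
U_u^J\oplus U_u|_{J^c}\qquad\text{and}\qquad U_{u'}|_J\oplus U_{u'}^{J^c},
\]
respectively. By (a), these two subspaces of $k^\Omega$ differ by an element of $T$. Thus $\varepsilon_{u'}$ is a nonzero multiple of $\varepsilon_u$. As $u'$ is closer to $v$ than $u$ is, induction applies.
\end{proof}

\begin{proposition}\label{abshilb}
$\chi(Y,\cO(\ell))=\binom{N\ell+r}{r}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} There are integers $a_w$, indexed by vertices and almost all zero, such that $\sum a_w=N$ and
\begin{equation}\label{aw}
\dim U_v^J=\sum_{w\,:\,A(v,w)\subseteq J}a_w\qquad\text{for all $v\in H$ and all $J$.}
\end{equation}

For disjoint $J$ and $J'$, the map $\psi$ gives an exact sequence $0\to I_v^J\to I_v^{J\cup J'}\to I_{v-e_J}^{J'}\to0$. So there is $\nu\colon\Z^{n+1}\to\Z$ with $\nu(v)-\nu(v-e_J)=\chi(I_v^J(m))$ for all $v$ and $J$. For $w\in\Z^{n+1}$ put $\delta_w(v):=\max(v-w)$. Then $\delta_w(v)-\delta_w(v-e_J)$ is $1$ if $A(v,w)\subseteq J$, and $0$ otherwise. It follows that $\sum_J(-1)^{\#J}\delta_{w+e_J}$ equals $(-1)^n$ on $w+\Z e$ and $0$ elsewhere. The function $\nu-N\delta_0$ is invariant under translation by $e$. So, on any finite set of vertices, it is an integer combination of these alternating sums. Taking the set of all $v-e_J$ with $v\in H$ gives \eqref{aw}.

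\smallskip
{\bf Step 2.} The bundles $\rho^*\cO(1)$ and $\bigotimes\cO_w(a_w)$ are isomorphic on the normalization of each component of $\lp(\g)$.

Let $v\in H$ generate the general point of the component. Let $\mathcal U$ be the pullback of the tautological subbundle of $G$. The maps $\cO_v(-1)\to\cO_w(-1)$ and $U_v\otimes\cO_v(-1)\to\mathcal U$ are generically isomorphisms. Fix a prime divisor of the normalization, with uniformizer $y$, and a local generator $s$ of $\cO_v(-1)$. Let $f_i$ be the order of $s|_i$ along the divisor, and put $J^{(b)}:=\{i\mid f_i\geq b\}$. The first map vanishes to order
\[
\min_{i\in A(v,w)}f_i=\#\{b\geq1\mid A(v,w)\subseteq J^{(b)}\}.
\]

Choose a basis of $U_v$ adapted to the filtration by the $U_v^{J^{(b)}}$. If a basis element $g$ lies in the $b$-th term but not in the next, then $y^{-b}gs$ is regular along the divisor. Its reduction is supported on $J^{(b)}-J^{(b+1)}$, where it is the product of $g$ with a section that is nonzero on each component. The $X_i$ remain integral over every field extension, so these $N$ reductions are linearly independent. Hence the $y^{-b}gs$ form a local basis of $\mathcal U$. The determinant of the second map therefore vanishes to order $\sum_{b\geq1}\dim U_v^{J^{(b)}}$. By \eqref{aw}, this is $\sum_wa_w\min_{i\in A(v,w)}f_i$. As $\sum a_w=N$, we obtain $\det\mathcal U\cong\bigotimes\cO_w(-a_w)$ on the normalization.

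\smallskip
The two bundles are thus numerically equivalent on $\lp(\g)$. Numerically equivalent line bundles on a projective scheme have the same Euler characteristic \cite[Thm.~9.6.3]{Kl}. Conclude by Corollary~\ref{DEV} and Proposition~\ref{abscharts}.
\end{proof}

\begin{theorem}\label{abstract}
Let $(Q,\mathfrak L,\g)$ be an exact linked net of linear series of rank $r$ on a connected reduced projective scheme $X$ over $k$. Let $Y$ be the image of $\rho\colon\lp(\g)\to\Hilb_X$. Then $R\rho_*\cO_{\lp(\g)}=\cO_Y$. Under Grothendieck's embedding, for $m\gg0$, the homogeneous coordinate ring of $Y$ is Cohen--Macaulay, with Hilbert function $\ell\mapsto\binom{N\ell+r}{r}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{abscharts} and Corollary~\ref{DEV}, we have $H^0(Y,\cO)=k$ and $H^i(Y,\cO)=0$ for $i>0$. Combine Theorem~\ref{criterion} with Propositions~\ref{abscharts}, \ref{abstoric} and \ref{abshilb}.
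\end{proof}

\section{The fibers}\label{fibers}

Let $\g$, the sheaves $I_u$ and the morphism $\rho\colon\lp(\g)\to Y$ be as in Theorem~\ref{main}(4) or as in Theorem~\ref{abstract}. Let $H$ be a finite set generating $\g$. Only finitely many polygons occur, so each curve in $\lp(\g)$ has infinitely many points with the same polygon.

Given a polygon, let $\mathcal F_\alpha$ be the quotient of $I_{v_\alpha}$ by the sections vanishing generically on $X_{J_\alpha}$. Then $\sigma_\alpha$ identifies $\mathcal F_\alpha$ with $\im(\sigma_\alpha)$. The endomorphisms of $\mathcal F_\alpha$ form a finite-dimensional subalgebra of $\prod_{i\in J_\alpha}k(X_i)$. So each of them is multiplication by a tuple of constants.

\begin{Lem}\label{same}
Let $\h$ and $\h'$ have the same polygon. The following are equivalent:
\begin{enumerate}
\item $\rho(\h)=\rho(\h')$;
\item $Z(\sigma_\alpha)=Z(\sigma'_\alpha)$ for all $\alpha$;
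\item there are $\lambda_i\in k^*$ such that, for each $\alpha$, we have $\sigma'_\alpha|_i=\lambda_i\sigma_\alpha|_i$ for all $i\in J_\alpha$, and multiplication by $(\lambda_i)_{i\in J_\alpha}$ preserves $\mathcal F_\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{ideal}, $\im(\sigma_\alpha)$ consists of the sections of $\cI_{Z(\h)}$ vanishing on $X_{J_\alpha^c}$. So (1) and (2) are equivalent. Two embeddings of $\mathcal F_\alpha$ have the same image if and only if they differ by an automorphism. So (2) and (3) are equivalent.
\end{proof}

\begin{theorem}\label{embedding}
The morphism $\rho\colon\lp(\g)\to\Hilb_X$ is a closed embedding if and only if, for each vertex $u$ such that $V_u$ has an element of full support, every nonzero $s\in V_u$ is determined by $Z(s)$ up to a scalar. In particular, $\rho$ is a closed embedding if the $I_u$ are invertible and every two components of $X$ meet.
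\end{theorem}

\begin{proof}
Suppose $\rho$ is not a closed embedding. Since $\rho_*\cO=\cO_Y$, it is not finite, so it contracts a curve. Then two distinct points with the same polygon have the same image. By Lemma~\ref{same}, for some $\alpha$ there are nonproportional $\sigma_\alpha,\sigma'_\alpha\in V_{v_\alpha}$ with the same zero scheme. By Lemma~\ref{polygon}, $V_{v_\alpha}$ has an element of full support.

Conversely, let $s,s'\in V_u$ be nonproportional with $Z(s)=Z(s')$, and let $s''\in V_u$ have full support. The sections $s$ and $s'$ have the same support $J$. If it is full, they generate distinct points of $\lp(\g)$ with the same image. Otherwise put $u':=u+e_J$ and $\tau:=\vp^u_{u'}(s'')$, which has support $J^c$. For any vertex $v$, if $A(u,v)$ meets $J$ then $A(u',v)\subseteq J$, and if not then $A(u',v)\supseteq A(u,v)$. By \eqref{supp}, exactly one of $\vp^u_v(s)$ and $\vp^{u'}_v(\tau)$ is nonzero. So $s$ and $\tau$ generate a point of $\lp(\g)$, and so do $s'$ and $\tau$. These points are distinct, and both map to $Z(s)\cap Z(\tau)$.

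For the last statement, each $X_J$ is connected, so an invertible sheaf on it has only scalar automorphisms.
\end{proof}

Now assume that all the $I_u$ are invertible at each point lying on three or more components of $X$. This holds in the setting of Section~\ref{series}. For degenerations it holds if $\cX$ is regular or if $X$ is a nodal curve.

\begin{Def}
A vertex $u$ \emph{ties} two distinct types $i$ and $j$ if the stalk of $I_u$ at some point of $X_i\cap X_j$ is indecomposable.
\end{Def}

This depends only on $u_i-u_j$. Indeed, at a point on no other component the arrows of the other types are isomorphisms, and at the remaining points the stalks are free. If the $I_u$ are invertible, $u$ ties $i$ and $j$ exactly when $X_i\cap X_j\neq\emptyset$.

For a nodal curve, let $yz=t^a$ be the local equation of $\cX$ at a node in $X_i\cap X_j$. The stalk of $I_u$ there is either free or decomposable. The local class group is cyclic of order $a$, generated by $X_i$. So the stalk is free exactly when $u_i-u_j$ lies in a certain class modulo $a$. If the node is not smoothed, it is free for exactly one value of $u_i-u_j$.

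\begin{theorem}\label{global}
Assume the $I_u$ are invertible at the points lying on three or more components. For $b\gg0$, let $\Gamma$ consist of the vertices $u-be_i$ for $u\in H$ and all $i$, and of the vertices $u-b(e_i+e_j)$ for $u\in H$ tying $i$ and $j$. Then $\rho$ identifies $Y$ with the image $P$ of the projection
\[
\pi\colon\lp(\g)\longrightarrow\prod_{w\in\Gamma}\p(V_w),
\]
a scheme of diagonal type. For a degeneration, $\cY$ is the Mustafin variety of the lattices $\Lambda_i$ and of the lattices $t^{-u_i}\Lambda_i\cap t^{-u_j}\Lambda_j$, for all $u$ tying $i$ and $j$.
\end{theorem}

\begin{proof}
Let $\h$ and $\h'$ have the same polygon. We claim that $\rho(\h)=\rho(\h')$ and $\pi(\h)=\pi(\h')$ are both equivalent to the following condition.
\begin{enumerate}
\item[($*$)] There are $\lambda_i\in k^*$ with $\sigma'_\alpha|_i=\lambda_i\sigma_\alpha|_i$ for $i\in J_\alpha$, and $\lambda_i=\lambda_j$ whenever $i,j\in J_\alpha$ are tied by $v_\alpha$.
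\end{enumerate}

For $\rho$ we use Lemma~\ref{same}(3), stalk by stalk. There is no condition at a point lying on at most one component of $X_{J_\alpha}$. At a point where $I_{v_\alpha}$ is invertible, the stalk of $\mathcal F_\alpha$ is a local ring. It is preserved if and only if the $\lambda_i$ agree for all components of $X_{J_\alpha}$ through the point, since otherwise a polynomial in the tuple would be a nontrivial idempotent. Any other point lies on exactly two components $X_i$ and $X_j$, with $i,j\in J_\alpha$, and there $\mathcal F_\alpha=I_{v_\alpha}$. A tuple with $\lambda_i\neq\lambda_j$ preserves that stalk if and only if it decomposes. This gives ($*$).

For $\pi$, take $b>\operatorname{diam}H$. If $w=u-be_i$ then $A(v_\alpha,w)=\{i\}$ for all $\alpha$. So $\h$ and $\h'$ agree at all these vertices if and only if the $\lambda_i$ exist. Assume they do, and let $w=u-b(e_i+e_j)\in\Gamma$. Then $A(v_\alpha,w)\subseteq\{i,j\}$, with equality if and only if $(v_\alpha)_i-(v_\alpha)_j=u_i-u_j$. By \eqref{supp}, the sections $s_w$ and $s'_w$ have the same support. It has two elements exactly when this equality holds for an $\alpha$ with $i,j\in J_\alpha$. In that case they are proportional if and only if $\lambda_i=\lambda_j$, and otherwise they always are. As $v_\alpha\in H$, this gives ($*$) again.

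So $\rho$ and $\pi$ contract the same curves. Hence the image $Y''$ of $\lp(\g)$ in $Y\times P$ is finite over both factors. Since $\rho_*\cO=\cO_Y$, and $\pi_*\cO=\cO_P$ by Corollary~\ref{DEV}, both projections from $Y''$ are isomorphisms.

For a degeneration, apply the same argument to $\M\to\cY$ and $\M\to\M(M_w\mid w\in\Gamma)$. They are isomorphisms on generic fibers. Their targets are normal, the second by Proposition~\ref{CS}. So the targets are isomorphic. For $b\gg0$ the $M_w$ are homothetic to the lattices in the statement with $u\in H$. Enlarging $H$, we obtain all their homothety classes.
\end{proof}

\section{Examples}\label{examples}

In this section $R$ is complete with algebraically closed residue field $k$.

\begin{Exa}
Let $\cX$ be any flat projective model of $\p^1_K$, and take the complete series of degree $1$. The Hilbert scheme of one point is $\cX$ itself, so $\cY=\cX$ and $Y=X$. Thus the reducedness of $X$ cannot be dropped from Theorem~\ref{main}.
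\end{Exa}

For the next two statements, choose $z_0,\dots,z_n\in R$ with distinct residues and an integer $a\geq1$. Put $x_i:=t^a/(z-z_i)$, where $z$ is the coordinate on $\p^1_K$. Let $\cX_{n,a}$ be the closure of $\p^1_K$ in $(\p^1_R)^{n+1}$ under $(x_0,\dots,x_n)$. It is a Mustafin variety, so its special fiber is reduced. The relations
\begin{equation}\label{axes}
(z_l-z_i)x_ix_l=t^a(x_l-x_i)
\end{equation}
show that this fiber is the union of the coordinate axes.

\begin{proposition}\label{universal}
Let $\Lambda_0,\dots,\Lambda_n$ be any lattices in a $K$-vector space $V$ of dimension $r+1$. For $a\gg0$ there is a linear series with underlying space $V$ on the generic fiber of $\cX_{n,a}$ such that $\cY=\M(\Lambda_0,\dots,\Lambda_n)$.
\end{proposition}

\begin{proof}
Choose isomorphisms $\Phi_i$ from $\Lambda_i$ to the $R$-span of $x,x^2,\dots,x^{r+1}$, and extend them to $V$. Take $a$ so large that $\Phi_l(\Lambda_i)\subseteq t^{1-a}R[x]$ for all $i,l$. For $s\in V$ put $\hat s:=\sum_l\Phi_l(s)(x_l)$. This embeds $V$ in $H^0(\p^1_K,\cO(D))$, where $D:=[\infty]+(r+1)\sum[z_i]$.

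Polarize by $\cO(1,\dots,1)$. Then $E$ has as basis $1$ and the $x_i^j$ with $1\leq j\leq m$. The space $U$ has as basis the $x_i^j$ with $1\leq j\leq m-r-1$. By \eqref{axes} and induction, $x_i^jx_l^{j'}\in t^aE$ for $i\neq l$ and $1\leq j,j'\leq m$. So, for $s\in\Lambda_i$ and $1\leq j\leq m-r-1$, we have $x_i^j\hat s\in E$ and
\[
x_i^j\hat s\equiv x_i^j\,\Phi_i(s)(x_i)\pmod{tE}.
\]
Sending $([s_0],\dots,[s_n])$ to the span of all the $x_i^j\hat s_i$ therefore defines a morphism $\prod\p(\Lambda_i)\to\Gr(N,E)$. Its special fiber is a product of Grothendieck embeddings of the Hilbert scheme of $r$ points on a line. So the morphism is a closed embedding. On the diagonal $\p(V)$ it is $s\mapsto\hat sU$. Taking closures finishes the proof.
\end{proof}

\begin{Exa}
The family $\cY$ need not be a Mustafin variety of lattices in $V$. Take $\cX_{2,1}$ and the complete series of degree $2$. Let $\Lambda\subseteq V$ be the lattice of polynomials in $R[z]$ of degree at most $2$. Let $s\in\Lambda$ have general reduction, and let $z',z''$ be its roots. Both specialize to the origin, and $x_i(z')-x_i(z'')$ is $1/s(z_i)$ times a factor independent of $i$. So the limit divisor is the subscheme of length $2$ at the origin with direction
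\[
(1/s(z_0):1/s(z_1):1/s(z_2)).
\]
Thus the plane $C$ of directions at the origin is a component of $Y$, related to $\p(\Lambda/t\Lambda)$ by the standard Cremona transformation.

Suppose the identity of $\p(V)$ extends to a morphism $\cY\to\p(\Lambda')$, for a lattice $\Lambda'$. On $C$ it is given by a linear map on $\Lambda/t\Lambda$, hence by a linear system of conics through the three coordinate points. A nonconstant morphism from $\p^2$ is finite, so it would need all three conics, and these do not define a morphism. So every such $\cY\to\p(\Lambda')$ contracts $C$.
\end{Exa}

\begin{Exa}
The scheme $Y$ need not be Gorenstein, even for a regular smoothing of a curve of compact type. Let $R=k[[t]]$. Let $\cX$ be the blowup of $\p^1_R$ at three distinct points $z_1,z_2,z_3\in k$ of the special fiber. Let $X_0$ be the strict transform of that fiber and $X_1,X_2,X_3$ the exceptional curves. Let $V$ be the series of cubics spanned by $1$, $z$ and $f:=\prod(z-z_i)$.

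Write $s=\sum_js_{ij}(z-z_i)^j$. Then $\ord_is=\min_j(j+\operatorname{val}s_{ij})$ for $i>0$. By Theorem~\ref{global}, $\cY$ is the Mustafin variety of $\Lambda_0$ and of the $\Lambda_0\cap t^c\Lambda_i$ for $c\geq1$ and $i>0$. So it is the blowup of $\p(\Lambda_0)$ along the ideals $(t^c,s_{i0},ts_{i1},t^2s_{i2},t^3s_{i3})$.

In the chart $s=f+x+yz$ we have $s_{i0}=l_i:=x+z_iy$. For $c=1$ the ideals are the $(t,l_i)$. One chart of their blowup is the spectrum of $R[x,y,a_1,a_2,a_3]$, where $a_i:=t/l_i$. There every ideal above becomes one of the $(l_i)$, so this chart is open in $\cY$.

Rescale the $l_i$ so that $l_3=l_1+l_2$. Then the $2\times2$ minors of
\[
\begin{bmatrix}l_1&a_3&a_2-a_3\\ l_2&a_1-a_3&a_3\end{bmatrix}
\]
vanish. They define the cone over the cubic scroll, which is integral of dimension $3$. So its coordinate ring is $k[l_1,l_2,a_1,a_2,a_3]$. The cone is Cohen--Macaulay of type $2$ at the vertex. Locally $Y$ is cut out in it by the nonzerodivisor $t=a_1l_1$, so $Y$ is not Gorenstein. In particular, $\rho$ is not an embedding, and the local complete intersection property of $\lp(\g)$ does not pass to the scheme of limit divisors.
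\end{Exa}

\begin{thebibliography}{99}

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels and A.~Werner, \emph{Mustafin varieties}, Selecta Math. \textbf{17} (2011), 757--793.

\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

\bibitem{Conca} A.~Conca, \emph{Linear spaces, transversal polymatroids and ASL domains}, J. Algebraic Combin. \textbf{25} (2007), 25--41.

\bibitem{DEV} F.~de Le\'on, E.~Esteves and E.~Vital, \emph{On the Hilbert polynomial of the linked projective space}, arXiv:2609.37634.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

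\bibitem{EL} E.~Esteves and F.~de Le\'on Saenz Angel, \emph{Polymatroidal tilings and the Chow class of linked projective spaces}, arXiv:2508.14799.

\bibitem{EO} E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear series}, Rend. Circ. Mat. Palermo \textbf{62} (2013), 79--95.

\bibitem{ESV1} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, I}, arXiv:2112.00105.

\bibitem{ESV2} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, II}, arXiv:2112.00514. Statement numbers refer to the arXiv version.

\bibitem{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem{Fal} G.~Faltings, \emph{Toroidal resolutions for some matrix singularities}, in Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 157--184.

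\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{HR} M.~Hochster and J.~Roberts, \emph{The purity of the Frobenius and local cohomology}, Adv. Math. \textbf{21} (1976), 117--172.

\bibitem{Kl} S.~Kleiman, \emph{The Picard scheme}, in Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005, 235--321.

\bibitem{Oss} B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier \textbf{56} (2006), 1165--1205.

\bibitem{White} N.~White, \emph{The basis monomial ring of a matroid}, Adv. Math. \textbf{24} (1977), 292--297.

\end{thebibliography}

\end{document}
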